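\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\quot{/\!\!/}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Aut{\operatorname{Aut}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\GL{\operatorname{GL}}
\def\cone{{\rm cone}}

\begin{document}
\title{Demushkin's Theorem in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T$ of codimension two act effectively and with closed
general orbits on an affine toric variety $X$ without torus factors.
We show that $T$ can be conjugated into the big torus unless its
weights satisfy an explicit resonance condition, and that a resonant
system of weights admits at most one exception. For threefolds no
assumption on the orbits is needed, and we obtain that $\Aut(X)$ has
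only finitely many conjugacy classes of maximal tori.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex toric variety without torus factors. We call an
algebraic torus $T \subset \Aut(X)$ {\em linearizable} if some
conjugate of $T$ lies in the big torus $T_X$. The toric linearization
problem of Berchtold and Hausen~\cite{BH} asks which tori have this
property. For affine $X$, the following is known:
\begin{itemize}
\item Every torus with $\dim(T) \ge \dim(X)-1$ is linearizable,
  see~\cite{BB}, \cite{De}, \cite{Gu} and~\cite{BH}.
\item Every torus acting on $\CC^3$ is linearizable, see~\cite{KKMR}.
  So is an $(m-2)$-dimensional torus acting on $\CC^m$ with infinitely
  many fixed points, see~\cite{KR1}.
\item The recent counterexample~\cite{Op} to the cancellation problem
  yields a nonlinearizable $\CC^*$-action on $\CC^5$.
\end{itemize}

Our subject is the case $\dim(T) = \dim(X)-2$, which is pointed out as
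open in~\cite{BH}. For $X = \CC^m$, Liendo and Petitjean~\cite{LP}
describe the possible counterexamples by a tangent representation and
a pair of embedded lines in the plane. Such pairs come in families of
arbitrarily large dimension, and the difficulty is to decide which of
the resulting varieties are affine spaces.

To any $T$ one can attach a subtorus $T' \subset T_X$ of the same
dimension, its {\em linear part}, see Section~\ref{section1}. For
$X = \CC^m$, this is the tangent representation at a fixed point. Let
$v_1, \ldots, v_m$ be the primitive generators of the rays of the fan
of $X$, and let $\rho_1, \ldots, \rho_m$ be their images in the
lattice $N \cong \ZZ^2$ of one-parameter subgroups of $T_X/T'$. We
call $T'$ {\em resonant} if, for some numbering and some basis of $N$,
there are integers $d \ge 2$, $l \ge 1$ and coprime integers
$r,s \ge 2$ such that
$$ \rho_1 = r \cdot (-1,l), \qquad \rho_2 = s \cdot (d,-1), $$
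every further $\rho_i$ is zero or lies in the interior of
$\cone(\rho_1,\rho_2)$, and for at least two indices $i$ the vector
$\rho_i$ is zero or {\em special}. Here the special vectors are
$(1,0)$ and $(0,1)$, together with $(d+1,-1)$ if $l=1$.

Our first result holds in every dimension. Theorem~\ref{result} gives
a more general version, which includes nonaffine varieties.

\begin{introthm}
Let $X$ be affine, and let $T \subset \Aut(X)$ be a torus of dimension
$\dim(X)-2$ whose general orbit is closed. If the linear part of $T$
is not resonant, then $T$ is linearizable. The nonlinearizable $T$
with a given resonant linear part form at most one conjugacy class.
\end{introthm}

So these actions have no moduli. Resonance is a strong restriction:
for example, $T$ is linearizable as soon as the minimal resolution of
the surface $X \quot T$ has more than two exceptional curves. In
dimension three, only finitely many resonances remain, see
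Theorem~\ref{threefolds}:

\begin{introthm}
Let $X$ be affine of dimension three. Then, up to conjugacy, all but
finitely many tori in $\Aut(X)$ are linearizable. In particular,
$\Aut(X)$ has finitely many conjugacy classes of maximal tori. If $X$
is the cone over any projective toric surface with respect to a
sufficiently high power of a given ample line bundle, then every torus
in $\Aut(X)$ is linearizable.
\end{introthm}

For nontoric threefolds there can be continuous families of
nonconjugate maximal tori, see~\cite{Ga}. We do not settle the
codimension two problem completely: the resonant cases are left
undecided, and so are actions for which two or more $\rho_i$ vanish.
One of the resonant cases amounts to the question whether the cylinder
over the Russell cubic is $\CC^4$, compare~\cite{ADWW} and~\cite{Po}.

The proof runs as follows. As in~\cite{BH}, we pass to a
diagonalizable group acting on $\CC^m$, see Section~\ref{section1}. A
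nonlinearizable action gives two lines in a plane meeting more than
once, see Section~\ref{section2}. This description is due to Koras and
Russell~\cite{KR2} for $\CC^3$ and is extended in~\cite{LP}; we prove
the form needed here. Following Kaliman and Makar-Limanov~\cite{KM},
we then look at homogeneous additive group actions. The new step is
Section~\ref{section3}: an upper and a lower bound for the degree of a
Jacobian along the additive orbits turn out to coincide, and the
equality determines the two lines and produces a special vector. In
Section~\ref{section4} we compare two additive actions and obtain the
resonance.

\section{Linear parts}
\label{section1}

In this section we move the problem to Cox's quotient
presentation~\cite{Co}. Let $N_X$ be the lattice of one-parameter
subgroups of $T_X$. We view its dual $M_X$ as a sublattice of $\ZZ^m$
by means of $e \mapsto (\langle e,v_i \rangle)_i$. Let
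$H \subset (\CC^*)^m$ be the subgroup with character group
$\ZZ^m/M_X$. Then $X$ is a good quotient $Z \quot H$, where
$Z \subset \CC^m$ is open with complement of codimension at least two,
and $Z = \CC^m$ if $X$ is affine. As the $v_i$ are primitive, $H$
contains no {\em reflection}, that is, no nontrivial element fixing a
hypersurface pointwise.

Recall from~\cite{BH} that $X$ has {\em no small holes} if every open
toric embedding of $X$ with complement of codimension at least two is
an isomorphism. This holds for affine $X$.

\begin{prop}\label{lift}
Let $T \subset \Aut(X)$ be a torus of dimension $\dim(X)-2$. There is
an $(m-2)$-dimensional diagonalizable group $G \subset \Aut(\CC^m)$
which contains $H$, leaves $Z$ invariant and induces $T$ on $X$, such
that
\begin{enumerate}
\item $G/H$ is a torus, and $G$ has a fixed point in $\CC^m$,
\item if $X$ has no small holes and the $G$-action on $\CC^m$ is
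  linearizable, then $T$ is linearizable.
\end{enumerate}
\end{prop}

\proof By~\cite[Proposition~1.2]{BH}, the $T$-action lifts, up to an
isogeny, to an action on $Z$ commuting with $H$. It extends to
$\CC^m$, and we take for $G$ the image of $T \times H$. The torus
$G/H$ acts on the linear subspace $(\CC^m)^H$ and has a fixed point
there by~\cite{BB}. Assertion~(2) is what the proof
of~\cite[Theorem~3.1]{BH} shows; there the dimension of $T$ is used
only to linearize $G$. \endproof

Choose affine coordinates $x_1, \ldots, x_m$ centered at a fixed point
such that $H$ acts as before and the tangent representation of $G$ is
diagonal. This representation identifies $G$ with a subgroup of
$(\CC^*)^m$ containing $H$. We call $T' := G/H \subset T_X$ a
{\em linear part} of $T$. Our statements hold for any of the choices
involved.

Let $K$ be the character group of $G$, and let
$\chi_1, \ldots, \chi_m \in K$ be the weights of the coordinates in
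the tangent representation. There is an exact sequence
$$ 0 \longrightarrow M \longrightarrow \ZZ^m \longrightarrow K
   \longrightarrow 0, \qquad
   e \mapsto \bar{e} := \textstyle\sum e_i \chi_i. $$
The sublattice $M \subset M_X$ is dual to $N$, and
$e_i = \langle e,\rho_i \rangle$ holds for $e \in M$. The algebra
$A := \mathcal{O}(\CC^m)$ is graded by $K$. We fix homogeneous
elements $g_i \in A$ of degree $\chi_i$ with
$g_i = x_i + (\text{higher terms})$.

For the basic properties of locally nilpotent derivations $\delta$, we
refer to~\cite{Fr}. We shall often use that $\delta(f) = 0$ whenever
$f$ divides $\delta(f)$.

\begin{lemma}\label{exist}
For any homomorphism $\lambda \colon K \to \QQ$, there is a nonzero
homogeneous locally nilpotent derivation of $A$ whose degree is
$-\chi_1 + \bar{e}$, where $e \in M_X$ and $\lambda(\bar{e}) \ge 0$.
\end{lemma}

\proof Decompose $\partial := \partial/\partial x_1$ into homogeneous
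components. Since $\partial(g_1)$ does not vanish at the origin, the
degree $-\chi_1$ occurs. Since $\partial$ is homogeneous with respect
to $H$, all degrees lie in $-\chi_1 + M_X/M$. The group $M_X/M$ is
torsion free, so these degrees remain distinct in $K \otimes \QQ$.
Order $K \otimes \QQ$ lexicographically, starting with $\lambda$. The
highest component of $\partial$ is locally nilpotent and has the
required degree. \endproof

\section{Diagonalizable groups of codimension two}
\label{section2}

We describe here the shape of a nonlinearizable $G$-action. Write
$R := \mathcal{O}(\CC^2)$. An element $p \in R$ is a {\em variable} if
$R = \CC[p,p']$ for some $p'$.

\begin{lemma}\label{chain}
Let $C \subset \GL_2(\CC)$ be finite, and let $u_1,u_2 \in R$ be
semi-invariant variables which are local coordinates centered at the
origin. After rescaling $u_2$, there are semi-invariants
$u_1 = p_0, p_1, \ldots, p_k = u_2$, all vanishing at the origin, such
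that any two neighbours generate $R$ and
$$ p_{i-1} + p_{i+1} = q_i(p_i), \qquad 0 < i < k, $$
with polynomials $q_i$ of degree $d_i \ge 2$. If $k \ge 2$, then $u_1$
and $u_2$ have a common zero different from the origin.
\end{lemma}

\proof Consider the graph whose vertices are the subalgebras $\CC[p]$
and the subspaces $\CC + \CC p + \CC p'$, where $R = \CC[p,p']$, with
an edge between these two for every such pair. By the theorem of Jung
and van der Kulk~\cite{vdK}, this is a tree. The group $C$ fixes
$\CC[u_1]$ and $\CC[u_2]$, hence every vertex of the path between
them. Let $p_i$ be generators, vanishing at the origin, of the
subalgebras on this path. Suitably scaled, they satisfy the
equations. On the line $V(u_1)$, the function $u_2$ is a polynomial of
degree $d_1 \cdots d_{k-1}$ in $p_1$ with a simple zero at the origin.
This gives the last assertion. \endproof

\begin{prop}\label{normal}
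Suppose that the $G$-action on $\CC^m$ is not linearizable. Then,
after renumbering, $\rho_1 = r\eta_1$ and $\rho_2 = s\eta_2$ hold with
linearly independent primitive vectors $\eta_1,\eta_2$ and coprime
$r,s \ge 2$, the vectors $\rho_3, \ldots, \rho_n$ lie in the interior
of $\cone(\eta_1,\eta_2)$, and $\rho_{n+1} = \cdots = \rho_m = 0$.
Moreover:
\begin{enumerate}
\item There is a factorial graded subalgebra $B \subset A$ containing
  $A^G$ such that $W := \Spec(B)$ is smooth of dimension $n$. We have
  $A = B$ if $m = n$, and $A = B[w]$ with $w$ of degree $\chi_m$ if
  $m = n+1$.
\item We have $A^G = R^C$ for a cyclic group $C \subset \GL_2(\CC)$
  without reflections. There are $u_1,u_2 \in R$ as in
  Lemma~\ref{chain}, with $k \ge 2$, whose $C$-invariant Laurent
  monomials are precisely the
  $$ u^e := u_1^{\langle e,\eta_1 \rangle}
            u_2^{\langle e,\eta_2 \rangle}, \qquad e \in M. $$
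\item There are primes $f_1, \ldots, f_n \in B$ of degrees
  $\chi_1, \ldots, \chi_n$ which are local coordinates centered at
  $0 \in W$, such that $f^e := \prod f_j^{e_j}$ equals $u^e$ for all
  $e \in M$, and
  $$ B_{f_1 \cdots f_n} = (R_{u_1u_2})^C \otimes_{\CC[M]}
     \CC[f_1^{\pm 1}, \ldots, f_n^{\pm 1}]. $$
\item For $i = 1,2$, the divisor $V(f_i) \subset W$ is the fixed point
  set of a nontrivial finite cyclic subgroup $G_i$ of the image
  $\bar{G}$ of $G$ in $\Aut(W)$.
\end{enumerate}
\end{prop}

\proof Expansion in the $g_i$ shows that the degrees occurring in $A$
form the monoid generated by the $\chi_i$. Let
$\chi_1, \ldots, \chi_n$ be those which are units of this monoid. Some
homomorphism $K \to \ZZ$ vanishes on them and is positive on the other
$\chi_i$. It defines a nonnegative grading of $A$; let $B$ be the part
of degree zero and $I$ the positive part. Then $B$ is factorially
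closed in $A$, hence factorial. The variety $W$ is a retract of
$\CC^m$ and the fixed point set of a $\CC^*$-action. So it is
contractible and smooth, with local coordinates $g_1, \ldots, g_n$. If
$m = n+1$, then $I$ is a prime ideal of height one, and (1) follows.

Note that $B$ cannot be generated by $n$ homogeneous elements.
Otherwise $W$ is a $G$-module. Every equivariant vector bundle on a
module of a diagonalizable group is trivial, see~\cite{MMP}. Lifting a
homogeneous basis of $I/I^2$, we would obtain $m$ homogeneous
generators of $A$, and the action would be linearizable.

Let $\varphi \colon W \to Y := W \quot G$ be the quotient map, and set
$o := \varphi(0)$. By Luna's slice theorem~\cite{Lu}, the $g_j$
identify $\varphi$ near $o$ with an \'etale pull back of
$\CC^n \to \CC^n \quot G$. The lattice $M \cap \ZZ^n$ contains a vector
whose $n$ entries are all positive. Thus the general fibre of
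$\varphi$ is a free $\bar{G}$-orbit, and $\dim(Y)$ is the rank of
$M \cap \ZZ^n$. As $n > 0$, this rank is one or two. We assume for now
that it is two. Then $M \subset \ZZ^n$, so $\rho_j = 0$ for $j > n$,
whereas $\rho_1, \ldots, \rho_n$ are nonzero and generate a pointed
two-dimensional cone. Let $\eta_1,\eta_2$ be its primitive generators.
We have $\CC^n \quot G = \CC^2/C$ with $C$ cyclic and without
reflections, where the coordinates $U_1,U_2$ of $\CC^2$ satisfy
$$ g^e = U_1^{\langle e,\eta_1 \rangle}
         U_2^{\langle e,\eta_2 \rangle}, \qquad e \in M. $$

We first determine the isotropy groups. Let $G_i \subset \bar{G}$ be
the common kernel of the $\chi_j$, $j \le n$, with
$\rho_j \notin \QQ\eta_i$. This is the isotropy group of the closed
orbits of $\CC^n$ over the punctured curve $U_i = 0$, and
$G_1 \cap G_2$ is trivial. If $r_1\eta_i, \ldots, r_c\eta_i$ are the
$\rho_j$ on the ray through $\eta_i$, then $G_i$ has the character
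group $\ZZ^c/\ZZ(r_1, \ldots, r_c)$. So $G_i$ is finite exactly for
$c = 1$, and then it is a cyclic reflection group of order $r_1$.

Let $S \subset \bar{G}$ be a nontrivial finite $p$-group. By Smith
theory~\cite[Chapter~III]{Br}, the smooth variety $W^S$ is
$\FF_p$-acyclic, in particular irreducible. Thus
$\varphi(W^S) = W^S \quot G$ is an irreducible normal proper closed
subvariety of $Y$ containing $o$. By the local description, it is the
point $o$ unless $S$ lies in one of the $G_i$. In that case it is a
smooth curve $D_i$ with germ $U_i = 0$, which therefore does not
depend on $S$. Since $H^1(D_i,\QQ)$ injects into $H^1(W^S,\QQ) = 0$,
we have $D_i \cong \CC$.

Consequently, a nontrivial finite $p$-subgroup of $\bar{G}$ fixes the
closed orbit over a point $y \ne o$ if and only if it lies in some
$G_i$ with $y \in D_i$. A diagonalizable group is generated by its
finite $p$-subgroups up to closure. So the isotropy group is trivial
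if $y$ lies on no $D_i$, and equals $G_i$ if $y$ lies on $D_i$ only.
If $y \in D_1 \cap D_2$, then no prime occurs as the order of an
element in both $G_1$ and $G_2$, because two such elements would
generate a $p$-group contained in neither. We record:
\begin{equation}\label{coprime}
D_1 \cap D_2 \ne \{o\} \quad \Longrightarrow \quad
G_1, G_2 \text{ are finite of coprime orders.}
\end{equation}
If $G_i$ is finite and nontrivial, then $W^{G_i}$ contains a
hypersurface through $0$ and lies in some $W^S$. So it is an
irreducible hypersurface.

The slice theorem now shows that $Y \setminus \{o\}$ is smooth.
Indeed, at a point of $D_1 \cap D_2$ the isotropy group is a finite
reflection group. At any other point of $D_i$, the slice
representation has a one-dimensional trivial summand, so its quotient
is the product of a line and a normal curve.

Next we construct $u_1$ and $u_2$. By Gurjar, Koras and
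Russell~\cite{GKR}, a two-dimensional quotient of $\CC^m$ by a
reductive group is isomorphic to $\CC^2/\Gamma$ with a finite group
$\Gamma \subset \GL_2(\CC)$. We may assume that $\Gamma$ contains no
reflections and that the origin maps to $o$. Comparing the local
universal coverings at $o$, we identify $\Gamma$ with $C$ and
$U_1,U_2$ with semi-invariant formal coordinates at the origin.

If $G_i$ is nontrivial, then the preimage of $D_i$ in $\CC^2$ has the
smooth germ $U_i = 0$, and all its components contain the origin. So
it is an irreducible smooth cover of $D_i$, branched at most over $o$,
hence isomorphic to $\CC$. By the Abhyankar--Moh--Suzuki
theorem~\cite{AM}, it is the zero set of a variable $u_i$, which is
necessarily semi-invariant.

If some $G_i$ is trivial, say $G_1$, we choose $u_1$ as follows. Take
$u_2$ as above or, if $G_2$ is trivial too, as the linear part of
$U_2$. Write $R = \CC[u_2,p]$. The space $\CC[u_2] + \CC p$ is
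$C$-stable, so we can take $p$ semi-invariant. The formal curve
$U_1 = 0$ is the graph $p = h(u_2)$ of a power series $h$, and we
obtain $u_1$ by subtracting from $p$ a long truncation of $h$. If $G_2$
is trivial, we then correct $u_2$ in the same way by a polynomial in
$u_1$. In these cases $R = \CC[u_1,u_2]$ holds, and $u_i$ is a unit
multiple of $U_i$ plus a series in $U_{3-i}$ of arbitrarily high
order.

We turn to the $f_j$. If $G_i$ is trivial, then just one $\rho_j$ lies
on the ray through $\eta_i$, and it equals $\eta_i$. For this index,
set $g_j' := g_j u_i/U_i$. An invariant monomial $U_i^{-1}U_{3-i}^c$
with large $c$ has exponent $-1$ in $g_j$ and exponents at least two
in the other $g$'s. So $g_j'$ is a homogeneous power series whose
linear part is a nonzero multiple of $g_j$. For all other indices, set
$g_j' := g_j$. Then the $g_j'$ are formal coordinates at $0 \in W$,
and each $u^e$ is a unit multiple of $(g')^e$.

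Let $D \subset Y$ be the image of $V(u_1u_2)$. Then $\varphi^{-1}(D)$
is a hypersurface whose branches at $0$ are the $V(g_j')$. Each of its
components contains $0$. For otherwise the union of the
$G$-translates of some component would have a homogeneous equation
not vanishing at $0$. This equation would be invariant and define a
curve in $D$ missing $o$.

Moreover, different branches lie on different components. Indeed, for
$g_j' = g_j$ the component is given by a prime factor of $g_j$ and is
smooth at $0$. There are at most two other branches, and they are
distinguished by the vanishing of $u_1$ and $u_2$. Thus the components
are $V(f_1), \ldots, V(f_n)$ with homogeneous primes $f_j \in B$ that
are formally unit multiples of the $g_j'$. The functions $f^e$ and
$u^e$ have the same divisor on $W$, so their ratios define a character
$M \to \CC^*$. Extending it to $\ZZ^n$ and rescaling the $f_j$, we
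achieve $f^e = u^e$.

Over $Y \setminus D$, the map $\varphi$ is a principal
$\bar{G}$-bundle, and $(f_1, \ldots, f_n)$ maps it equivariantly to
the principal bundle $(\CC^*)^n \to \Spec(\CC[M])$. So the former is
the pull back of the latter, which is the formula in~(3).

If $R = \CC[u_1,u_2]$ held, then this formula would say that the
elements of $B$ are Laurent polynomials in the $f_j$. Being regular at
$0$, they would be polynomials, and we have excluded this. So both
$G_i$ are nontrivial, and $k \ge 2$ in Lemma~\ref{chain}. The lemma
and~\eqref{coprime} now yield the assertions on $\rho_1, \rho_2$
and~(4).

It remains to exclude $\dim(Y) = 1$. In this case $Y \cong \CC$, and
every $W^S$ as above maps to $o$, so $\varphi$ is a principal bundle
outside $D := \{o\}$. A coordinate $u$ of $Y$ centered at $o$ is
locally a unit multiple of $g^e$, where $e$ is the positive generator
of $M \cap \ZZ^n$. The last four paragraphs apply with $g_j' = g_j$
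and give $B = \CC[f_1, \ldots, f_n]$, a contradiction. \endproof

In the situation of the proposition, the $f_j$ are primes vanishing at
$0$. Therefore
\begin{equation}\label{recover}
B = B_{f_1 \cdots f_n} \cap \CC[[f_1, \ldots, f_n]].
\end{equation}
The expansion of an element of $R^C$ is obtained by expanding it in
$u_1,u_2$ and replacing $u^e$ with $f^e$. Together with~(3), this
shows that the graded algebra $B$ is determined by the weights
$\chi_j$ and the triple $(R,u_1,u_2)$. Rescaling the $u_i$ has no
effect on $B$, as it is compensated by rescaling the $f_j$.

\section{Additive group actions}
\label{section3}

We keep the setting of Proposition~\ref{normal} and show that a single
homogeneous additive group action on $W$ determines $u_1$ and $u_2$.
Let $\mu$ be the order of $C$.

\begin{prop}\label{special}
Let $\delta \ne 0$ be a homogeneous locally nilpotent derivation of
$B$.
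\begin{enumerate}
\item There are semi-invariant generators $a,b$ of $R$ and integers
  $d \ge 2$, $l \ge 1$ such that, up to rescaling,
  $$ u_1 = a^d - b, \qquad u_2 = b^l - a, \qquad \mu = dl-1. $$
\item The monomials $u_2^d/u_1$ and $u_1^l/u_2$ form a basis of $M$.
  In the dual basis of $N$, we have $\eta_1 = (-1,l)$ and
  $\eta_2 = (d,-1)$.
\item There is an index $j \ge 3$ such that $\delta(f_j) \ne 0$ and
  $\rho_j$ is special.
\end{enumerate}
\end{prop}

The numbers $d$ and $l$ depend only on $\eta_1,\eta_2 \in N$. Indeed,
these vectors determine $\mu$ and the class of $d$ modulo $\mu$, and
we have $d = \mu+1$ for $l = 1$ and $1 < d < \mu$ for $l \ge 2$.

\proof For $f \in \CC(W)$, let $\deg(f)$ be the degree of $f$ along a
general orbit of the additive group action given by $\delta$. Then
$-\deg$ is a valuation. We set
$$ \nu_j := \deg(f_j), \qquad \nu := \nu_3 + \cdots + \nu_n, $$
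and we call an index $j \ge 3$ {\em moving} if $\nu_j > 0$.

Our first claim, compare also~\cite{DFM}, is
\begin{equation}\label{reflections}
\nu_1 + \nu_2 \le 1.
\end{equation}
Suppose $\delta(f_1) \ne 0$. Then $\delta(f_1)$ is homogeneous and
does not vanish identically on $V(f_1) = W^{G_1}$, so it is
$G_1$-invariant. Hence $G_1$ acts on $\delta$ by a nontrivial
character. The orbit through a general point $x \in V(f_1)$ is
transversal to $V(f_1)$, and $G_1$ acts on it by homotheties with
center $x$. So $x$ is the only zero of $f_1$ on this orbit. As these
orbits fill a dense subset of $W$, we obtain $\nu_1 = 1$. The same
applies to $f_2$. If both $\nu_1$ and $\nu_2$ were positive, then
$G_1$ and $G_2$ would act on a general orbit by commuting homotheties.
Their centers would agree, forcing $V(f_1) = V(f_2)$. This
proves~\eqref{reflections}.

As $B$ is factorial, $W$ carries a nowhere vanishing $n$-form
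$\Omega$. Define $J \in B$ by
$df_1 \wedge \cdots \wedge df_n = J\Omega$. Let $F$ be the quotient
field of $\ker(\delta)$. Inverting the nonzero elements of
$\ker(\delta)$ turns $B$ into a polynomial ring $F[\xi]$, and $\deg$
is the degree in $\xi$. Up to a factor in $F^*$, the function $J$ is
the Jacobian of the $f_j$ with respect to $\xi$ and a transcendence
basis of $F$ over $\CC$. Differentiation by $\xi$ lowers degrees, and
the other derivatives do not raise them. So we have
\begin{equation}\label{upper}
\deg(J) \le \nu + \nu_1 + \nu_2 - 1.
\end{equation}
The term of this degree in $J$ is the Jacobian of the leading terms of
the $f_j \in F[\xi]$. Thus equality in~\eqref{upper} requires that
these leading terms are algebraically independent over $\CC$.

For a lower bound, we compute $J$ in the plane. Take
$p_0, \ldots, p_k$ as in Lemma~\ref{chain}, and define $\Delta \in R$
by $du_1 \wedge du_2 = \Delta \, dp_0 \wedge dp_1$. Then $\Delta$ is
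semi-invariant and does not vanish at the origin, so it is invariant.
By Proposition~\ref{normal}~(3), the ramification divisor of
$(f_1, \ldots, f_n)$ agrees outside the $V(f_j)$ with the pull back of
the ramification divisor of $Y \setminus D \to \Spec(\CC[M])$. The
first is defined by $J$ and the second by $\Delta$. Neither function
vanishes at $0$, so neither is divisible by an $f_j$. Hence $J$ is a
constant multiple of $\Delta$.

Let $\psi_i$ be the character of $C$ belonging to $p_i$. It is
faithful, because $C$ contains no reflections. The equations of
Lemma~\ref{chain} give $\psi_{i-1} = \psi_{i+1} = d_i\psi_i$ and show
that all exponents occurring in $q_i$ are positive and congruent to
$d_i$ modulo $\mu$. The polynomial
$$ P := p_1^{d_1-1} \cdots p_{k-1}^{d_{k-1}-1} $$
has the character $\psi_k - \psi_1$, as does $\Delta$. So $P$ is
invariant, and it vanishes at the origin.

Restrict $\deg$ to $\CC(Y)$ and extend it, with rational values, to
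the quotient field of $R$. For $j \ge 3$, let $\ord_j$ be the monomial
valuation in the local coordinates $u_1,u_2$ with
$\ord_j(u^e) = \langle e,\rho_j \rangle$. Both its weights are
positive. On $\CC(Y)$ it is the order of vanishing along $V(f_j)$, so
it takes integral values there. Here and below, sums over $j$ run from
$3$ to $n$. For a nonzero semi-invariant $p \in R$, we have
$p^\mu \in B$, and thus
\begin{equation}\label{lower}
\deg(p) \ge \sum_j \nu_j \ord_j(p) \ge 0.
\end{equation}
Moreover, $u^e = f^e$ gives
\begin{equation}\label{degu}
\deg(u_1) = r\nu_1 + \sum_j \nu_j \ord_j(u_1), \qquad
\deg(u_2) = s\nu_2 + \sum_j \nu_j \ord_j(u_2).
\end{equation}

Two neighbours $p_{i-1},p_i$ cannot both have degree zero. Otherwise
$\deg$ would be nonpositive on $R$, and~\eqref{degu} would give
$\delta(f_1) = \cdots = \delta(f_n) = 0$, hence $\delta = 0$. Now,
differentiating the equations of Lemma~\ref{chain} shows that $\Delta$
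is the product $q_1'(p_1) \cdots q_{k-1}'(p_{k-1})$ plus a signed sum
of products obtained from it by omitting pairs of neighbouring
factors. The factor $q_i'(p_i)$ has degree $(d_i-1)\deg(p_i)$; for
$\deg(p_i) = 0$, use~\eqref{lower}. So the full product dominates the
others, and $\deg(\Delta) = \deg(P)$. Altogether,
$$ \nu \le \sum_j \nu_j \ord_j(P) \le \deg(P) = \deg(J)
   \le \nu + \nu_1 + \nu_2 - 1 \le \nu. $$
Thus equality holds throughout, and we conclude:
\begin{enumerate}
\item[(a)] $\nu_1 + \nu_2 = 1$, and the leading terms of
  $f_1, \ldots, f_n$ are algebraically independent.
\item[(b)] $\deg(p_i) = \sum_j \nu_j \ord_j(p_i)$ holds for
  $0 < i < k$.
\item[(c)] $\ord_j(P) = 1$ holds for every moving index $j$.
\end{enumerate}

There is a moving index. For otherwise $p_1, \ldots, p_{k-1}$ and one
of $p_0, p_k$ would have degree zero. So, by~(c), the polynomial $P$ is
not a product of two invariants vanishing at the origin. For
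$k \ge 3$, the factor $p_1^{d_1-1}p_2^{d_2-1}$ of $P$ has the
character $\psi_3 - \psi_1 = 0$. Hence only $k = 2$ and $k = 3$ are
possible.

Consider first $k = 3$. Write $a,b,d,l$ for $p_1,p_2,d_1,d_2$. Neither
$a^\mu$ nor $b^\mu$ divides $P = a^{d-1}b^{l-1}$. So $d,l \le \mu$,
and $q_1,q_2$ are monomials. After rescaling, we have $u_1 = a^d - b$
and $u_2 = b^l - a$. The functions $a^d/b$ and $b^l/a$ are invariant,
and their product is $P$. Consider the integers
$$ \alpha_j := \ord_j(a^d/b), \qquad \beta_j := \ord_j(b^l/a). $$
If $\alpha_j$ were negative, then $u_1$ and $u_2$ would have the same
initial forms with respect to $\ord_j$ as $a^d$ and $-a$. This is
impossible, because $\ord_j$ is monomial in $u_1,u_2$. Likewise,
$\beta_j \ge 0$. So, for moving $j$, the pair $(\alpha_j,\beta_j)$
equals $(1,0)$ or $(0,1)$. Accordingly, $\ord_j(b)$ or $\ord_j(a)$
equals $1/(dl-1)$, and hence $dl-1$ divides $\mu$. Conversely, $\mu$
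divides $dl-1$, because $\psi_1 = dl\psi_1$. This proves~(1). The two
monomials in~(2) are invariant and generate a subgroup of index
$dl-1 = \mu$ in the group of all Laurent monomials. This proves~(2).

The orders $\varepsilon_j := \ord_j(u_1/b)$ and
$\varepsilon_j' := \ord_j(u_2/a)$ are nonnegative integers.
Using~\eqref{degu} and~(b), we obtain
$$ r\nu_1 + s\nu_2 + \sum_j \nu_j(\varepsilon_j + \varepsilon_j')
   = \deg \Bigl( \bigl( \tfrac{a^d}{b} - 1 \bigr)
                 \bigl( \tfrac{b^l}{a} - 1 \bigr) \Bigr)
   \le \sum_j \nu_j(\alpha_j + \beta_j) = \nu. $$
Since $r\nu_1 + s\nu_2 > 0$, some moving $j$ has
$\varepsilon_j = \varepsilon_j' = 0$. Then
$\rho_j = (\alpha_j,\beta_j)$ is special.

Finally, consider $k = 2$. Write $a,d$ for $p_1,d_1$. Here
$P = a^{d-1}$, so $\mu = d-1$. Thus only the exponents $1$ and $d$ can
occur in $q_1$, and both do, because $q_1'(0) = \Delta(0) \ne 0$.
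After rescaling, we have
$$ u_1 + u_2 = a^d - a. $$
The functions $u_1,u_2,a$ have the same character. Setting
$b := a + u_2$ and $l := 1$, we obtain~(1) and, as before,~(2).

For moving $j$, the number $\ord_j(a) = 1/\mu$ equals
$\ord_j(u_1+u_2)$, which is the minimum of the $\ord_j(u_i)$. So
$\varepsilon_j := \ord_j(u_1/a)$ and
$\varepsilon_j' := \ord_j(u_2/a)$ are nonnegative integers, and
$$ \rho_j = (1 + d\varepsilon_j' - \varepsilon_j, \,
             \varepsilon_j - \varepsilon_j'). $$
This vector is special if $\varepsilon_j + \varepsilon_j' \le 1$.
Suppose that $\varepsilon_j + \varepsilon_j' \ge 2$ holds for all
moving $j$. Then~\eqref{degu}, (a) and~(b) give
$$ \deg(u_1/a) + \deg(u_2/a) > 2\nu, \qquad
   \deg(u_1/a + u_2/a) = \deg(P-1) = \nu. $$
So the leading terms of $u_1/a$ and $u_2/a$ cancel, and $u_1/u_2$ has
the leading term $-1$. But $u_1/u_2$ is a nontrivial Laurent monomial
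in $f_1, \ldots, f_n$. This contradicts~(a). \endproof

\section{Proof of the main results}
\label{section4}

We shall assume that at most one of the vectors $\rho_i$ is zero. For
affine threefolds this always holds. It also holds if $X$ is affine
and the general $T$-orbit is closed. Indeed, then the weights of $T$
on $\mathcal{O}(X)$ form a group, and by expansion in the $g_i$ they
agree with those of $T'$. But if $\rho_i = 0$, then $v_i$ is a
nontrivial one-parameter subgroup of $T'$ having only nonnegative
weights.

\begin{thm}\label{result}
Let $X$ be a toric variety without torus factors and without small
holes. Let $T \subset \Aut(X)$ be a torus of dimension $\dim(X)-2$
with linear part $T'$, and suppose that at most one $\rho_i$ is zero.
\begin{enumerate}
\item If $T'$ is not resonant, then $T$ is linearizable.
\item If $X$ is affine, then any two nonlinearizable tori with linear
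  part $T'$ are conjugate in $\Aut(X)$.
\end{enumerate}
\end{thm}

\proof Suppose that $T$ is not linearizable. By
Proposition~\ref{lift}, we are in the situation of
Proposition~\ref{normal}, with $m = n$ or $m = n+1$. For $j \ge 3$,
write $\rho_j = a_j\rho_1 + b_j\rho_2$. This relation defines a
homomorphism $\lambda_j \colon K \to \QQ$ with
$$ \lambda_j(\chi_1) = -a_j, \qquad \lambda_j(\chi_2) = -b_j, \qquad
   \lambda_j(\chi_j) = 1, $$
which vanishes on the remaining $\chi_i$.

Let $m = n+1$. Then $\lambda_m$ is the degree in $w$ on $A = B[w]$.
Lemma~\ref{exist} provides a homogeneous locally nilpotent derivation
$\delta \ne 0$ of $A$ having degree $c \ge 0$ in $w$. Then $w$ divides
$\delta(w)$, so $\delta(w) = 0$, and $w^{-c}\delta$ restricts to a
nonzero homogeneous locally nilpotent derivation of $B$. By
Proposition~\ref{special}, the vectors $\rho_1,\rho_2$ have the
required form and some $\rho_j$ is special. As $\rho_m = 0$, the torus
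$T'$ is resonant.

Let $m = n$. By Lemma~\ref{exist} and Proposition~\ref{special}, again
$\rho_1,\rho_2$ have the required form and some $\rho_j$ is special.
Apply Lemma~\ref{exist} once more, now with $\lambda_j$. We obtain a
derivation $\delta$ of degree $-\chi_1 + \bar{e}$ with $e \in M_X$ and
$\lambda_j(\bar{e}) \ge 0$. Proposition~\ref{special} yields an index
$i \ge 3$ such that $\rho_i$ is special and $\delta(f_i) \ne 0$.

Since $f_i$ does not divide $\delta(f_i)$, the expansion of
$\delta(f_i)$ at $0$ contains a monomial not involving $f_i$. On the
degree of such a monomial, $\lambda_i$ is nonpositive. So
$1 + a_i + \lambda_i(\bar{e}) \le 0$. In terms of the vectors
$v_h' := v_h - a_hv_1 - b_hv_2$, we have shown
\begin{equation}\label{sides}
\langle e,v_i' \rangle = \lambda_i(\bar{e}) < 0
\le \lambda_j(\bar{e}) = \langle e,v_j' \rangle.
\end{equation}
In particular $i \ne j$, and $T'$ is resonant. This proves~(1).

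In both cases, Proposition~\ref{special} shows that $T'$ determines
the triple $(R,u_1,u_2)$. By~\eqref{recover}, it determines the graded
algebras $B$ and $A$. So the $G$-actions belonging to two
nonlinearizable tori with linear part $T'$ are conjugate by an
automorphism of $\CC^m$ commuting with $H$. For affine $X$, this
automorphism descends to $X = \CC^m \quot H$, and (2) follows.
\endproof

For a nonlinearizable $T$ on an affine $X$, the proof shows that
$X \quot T = \CC^2/C$ is the toric surface of
$\cone((-1,l),(d,-1))$. It is resolved by inserting the rays through
$(1,0)$ and $(0,1)$. This justifies the example given in the
introduction.

\begin{thm}\label{threefolds}
Let $X$ be an affine toric threefold without torus factors. Then the
nonlinearizable tori in $\Aut(X)$ form finitely many conjugacy
classes. Moreover:
\begin{enumerate}
\item Fix a projective toric surface with an ample line bundle $L$. If
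  $X$ is the affine cone with respect to $L^{\otimes c}$ and $c$ is
  large enough, then every torus in $\Aut(X)$ is linearizable.
\item If $X = V(x_1x_2 - x_3x_4) \subset \CC^4$, then there is at most
  one conjugacy class of nonlinearizable tori. Up to symmetry, its
  linear part has the weights $(4,-3,3,-2)$.
\end{enumerate}
\end{thm}

\proof Let $T$ be a nonlinearizable torus. By~\cite{De}
and~\cite{BH}, it has dimension one, so the proof of
Theorem~\ref{result} applies.

We first exclude $m = n+1$. In this case $v_m$ parametrizes $T'$, so
$G$ is generated by $H$ and the group $\CC^*$ scaling $w$. Hence
$H \to \bar{G}$ is surjective, and its kernel is finite for dimension
reasons. Thus $Y = W \quot H$ is a closed subvariety of $X$. The
closed $H$-orbit over a general point of $D_i$ has a nontrivial finite
isotropy group without reflections. So $X$ is singular along $D_1$ and
$D_2$. These curves are then closures of $T_X$-orbits and meet only in
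the toric fixed point. This contradicts Lemma~\ref{chain}.

So $m = n$, and we have indices $i,j$ as in~\eqref{sides}. The vectors
$v_i'$ and $v_j'$ lie in the one-dimensional kernel of the projection
$\pi \colon N_X \otimes \QQ \to N \otimes \QQ = \QQ^2$. They are
nonzero, because any three extremal rays of a pointed
three-dimensional cone are linearly independent. By~\eqref{sides},
they point in opposite directions. Therefore the primitive linear
relation among $v_1,v_2,v_i,v_j$ has the form
$$ pv_i + qv_j = \alpha v_1 + \beta v_2, \qquad
   p,q,\alpha,\beta \in \ZZ_{>0}. $$
There are finitely many choices for these four rays. The special
vectors are
$$ (1,0) = \frac{\eta_1 + l\eta_2}{\mu}, \qquad
   (0,1) = \frac{d\eta_1 + \eta_2}{\mu}, \qquad
   (d+1,-1) = \frac{\eta_1 + d\eta_2}{\mu}, $$
the last one for $l = 1$ only. Fix which of the three types $\rho_i$
and $\rho_j$ have, and consider the equation
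\begin{equation}\label{relation}
p\rho_i + q\rho_j = \alpha r\eta_1 + \beta s\eta_2
= (\beta sd - \alpha r, \, \alpha rl - \beta s).
\end{equation}
The coefficients of a special vector with respect to $\eta_1,\eta_2$
are at most two, so $r,s \le 2(p+q)$. Given $r$ and $s$, the second
coordinate of~\eqref{relation} determines $l$. If the third type does
not occur, then the first coordinate determines $d$. If it occurs,
then $l = 1$, and the coefficients of $\eta_1$ in $\rho_i$ and
$\rho_j$ are $1/\mu$ or $1 + 1/\mu$. So $\alpha r$ determines
$\mu = d-1$.

Thus $\pi$ belongs to a finite set of linear maps which depends only
on the vectors $v_1, \ldots, v_m$. This leaves finitely many linear
parts, and Theorem~\ref{result}~(2) gives the finiteness assertion.

In~(1), the cones for the different powers of $L$ are described by the
same vectors $v_1, \ldots, v_m$ in the lattices
$\ZZ^2 \oplus \frac{1}{c}\ZZ$. The vector $(0,0,1)$ lies in the
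interior of their cone, so $\pi(0,0,1) \ne 0$. But $\pi(0,0,1)$ has to
lie in $c\ZZ^2$. As there are finitely many possible $\pi$, this
bounds $c$.

In~(2), we have $p = q = \alpha = \beta = 1$. If $\rho_i = \rho_j$,
then $r$ or $s$ equals $2/\mu$. So $\mu = 1$, and $r,s$ are both even,
which is impossible. If $\rho_i,\rho_j$ are of the second and third
type, then $r = s$, which is impossible too. If they are of the first
and second type, then $(r,s) = (d+1,l+1)/\mu$, and $s \ge 2$ forces
$$ (d,l,r,s) = (2,1,3,2). $$
The remaining case arises from this one by exchanging $v_1$ and
$v_2$. So $T'$ is unique up to the symmetries of the cone, and these
are induced by automorphisms of $X$. The relation
$\rho_1 + 3 \cdot (1,0) - 3 \cdot (0,1) = 0$ shows that $T'$ lifts to
the action with weights $1,0,3,-3$ on $\CC^4$. The coordinates of $X$
are the products of one of the first two with one of the last two
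coordinates of $\CC^4$, and this gives the stated weights. \endproof

The proof gives an explicit finite list of candidates for each $X$.
The list is empty if the cone of $X$ is simplicial, because a
resonance needs four rays. This special case also follows from the
theorem of Kraft and Russell~\cite{KrRu} on infinite reductive groups
acting on $\CC^3$.

\end{document}
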